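\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{demo}[1]{%
  \trivlist
  \item[\hskip\labelsep{\bf #1.}]
}{%
  \hfill\qedsymbol
  \endtrivlist
}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\Comp{\mathbb{C}}

\title{A short proof of Okada's elliptic Pfaffian identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Okada's elliptic extension of Schur's Pfaffian
identity. Once denominators are cleared, the difference of the two sides is a
function of one variable which is determined by its values at $2n+1$ points
and which has $4n-2$ evident zeros. The argument treats the elliptic,
trigonometric and rational cases together.
\end{abstract}

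\section{Introduction}

Throughout this note, $[x]$ is an entire function of $x \in \Comp$, not
identically zero, about which we assume only the following:
\begin{itemize}
\item[(i)] (oddness) $[-x]=-[x]$;
\item[(ii)] (Riemann relation)
$$
[x+y][x-y][u+v][u-v]=[x+u][x-u][y+v][y-v]-[x+v][x-v][y+u][y-u].
$$
\end{itemize}
The basic examples are the Weierstrass function $\sigma(x)$ (elliptic case),
$e^x-e^{-x}$ (trigonometric case) and $x$ (rational case).

G.~Frobenius \cite{F} extended Cauchy's evaluation of $\det(1/(x_i+y_j))$ to
elliptic functions. S.~Okada \cite{O} did the same for Schur's Pfaffian
\cite{S}
\begin{equation}
\Pf\left(\frac{x_j-x_i}{x_j+x_i}\right)_{1\le i,j\le 2n}
=\prod_{1\le i<j\le 2n}\frac{x_j-x_i}{x_j+x_i},
\label{schur}
\end{equation}
which is the limit $z,w\to\infty$ of the rational case of the next theorem.

\begin{theorem}[Okada \cite{O}] \label{thm:main}
Let $n\ge1$. As meromorphic functions of $x_1,\dots,x_{2n}$, $z$ and $w$,
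\begin{multline}
\Pf\left(
 \frac{[x_j-x_i]}{[x_j+x_i]}
 \cdot\frac{[z+x_i+x_j]}{[z]}
 \cdot\frac{[w+x_i+x_j]}{[w]}
\right)_{1\le i,j\le 2n}
\\
=\prod_{1\le i<j\le 2n}\frac{[x_j-x_i]}{[x_j+x_i]}
 \cdot\frac{[z+\sum_{i=1}^{2n}x_i]}{[z]}
 \cdot\frac{[w+\sum_{i=1}^{2n}x_i]}{[w]}.
\label{main}
\end{multline}
\end{theorem}

We know of two earlier proofs. Okada uses the Desnanot--Jacobi formula for
Pfaffians to reduce (\ref{main}) to a four-term identity between products of
ten factors, and verifies that identity by four applications of (ii).
E.~M.~Rains \cite[Section~2]{R} works with theta functions, so that the other
cases are reached by degeneration. He first finds the dependence on $z$ and on
$w$, from quasi-periodicity and from a multiple zero at a point where the
matrix has rank $2$. He then finds the dependence on the $x_i$ from zeros and
poles, and finally computes the remaining constant by a limit.

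Our proof lets only $x_1$ vary. The two sides of (\ref{main}) both vanish at
$x_1=x_j$, and by induction they have the same polar part at $x_1=-x_j$. These
points also occur in the last two steps of Rains' proof. What we observe is
that they already suffice, so that the dependence on $z$ and $w$ need not be
studied and no constant is left to compute. Nor do we need the
Desnanot--Jacobi formula, the four-term identity, quasi-periodicity, or the
classification of the functions $[x]$. The relation (ii) is applied once, to
prove a classical interpolation formula. Induction by interpolation is itself
a standard method: see \cite[Section~1.6]{Ro}, where the Frobenius determinant
is set as an exercise on the same formula, and \cite{M} for other elliptic
Pfaffians.

Section~2 contains the whole proof. In Section~3 we point out that in the
rational and trigonometric cases it amounts to counting the roots of a
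polynomial.

\section{Proof of Theorem~\ref{thm:main}}

Our tool is the elliptic form of Lagrange interpolation. It is classical (see
\cite[Section~1.6]{Ro}), and we include a proof from (i) and (ii) to keep the
note self-contained.

\begin{lemma} \label{lem:interpolation}
Let $t,p_1,\dots,p_m\in\Comp$, with $[p_i-p_j]\ne0$ for $i\ne j$. Let $F(x)$
be a linear combination of products $[x+a_1]\cdots[x+a_m]$, each of which
satisfies $\sum_{i=1}^m(a_i+p_i)=t$. Then
\begin{equation}
[t]\,F(x)=\sum_{k=1}^m F(p_k)\,[x-p_k+t]
 \prod_{j\ne k}\frac{[x-p_j]}{[p_k-p_j]}.
\label{interpolation}
\end{equation}
In particular, if $[t]\ne0$ and $F(p_1)=\dots=F(p_m)=0$, then $F=0$.
\end{lemma}

\begin{demo}{Proof}
By linearity we may take $F$ to be a single product. The case $m=1$ is
trivial, so let $m\ge2$ and use induction. By continuity in $a_1$ (with $t$
varying accordingly), we may assume that $[t]$ and $[a_1+a_2+p_1+p_2]$ are
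nonzero. It is enough to show that $F$ is a linear combination of the
functions $e_k(x)=[x-p_k+t]\prod_{j\ne k}[x-p_j]$, since putting $x=p_k$ then
gives the coefficients.

With $c=(a_1+a_2)/2$, the relation (ii) at $(x+c,\ a_1-c,\ p_1+c,\ p_2+c)$
shows that
$$
[x+a_1][x+a_2]
=\alpha\,[x-p_1][x+a_1+a_2+p_1]+\beta\,[x-p_2][x+a_1+a_2+p_2]
$$
for some constants $\alpha$ and $\beta$. Multiply this by
$[x+a_3]\cdots[x+a_m]$. The first term becomes $\alpha[x-p_1]$ times a product
of $m-1$ factors, to which the induction hypothesis applies with the points
$p_2,\dots,p_m$ and the same $t$. Hence this term is a combination of the
$e_k$ with $k\ne1$. Likewise the second is a combination of the $e_k$ with
$k\ne2$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main}}
Let $D(x_1,\dots,x_{2n})$ be the left side of (\ref{main}) minus the right
side. It is an alternating function of the $x_i$, and it is zero for $n=1$.
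Let $n\ge2$ and assume the theorem for $n-1$. Fix generic values of
$z,w,x_2,\dots,x_{2n}$, and put
$$
F(x)=D(x,x_2,\dots,x_{2n})\prod_{k\ge2}[x+x_k],
\qquad
\varphi(x)=\frac{[z+x][w+x]}{[z][w]},
\qquad
s=\sum_{k\ge2}x_k.
$$
Expansion of the Pfaffian along its first row gives
\begin{multline}
F(x)=\sum_{j\ge2}(-1)^jP_j\,[x_j-x]\,\varphi(x+x_j)
 \prod_{k\ge2,\ k\ne j}[x+x_k]
\\
-\varphi(x+s)\prod_{k\ge2}[x_k-x]
 \prod_{2\le i<k}\frac{[x_k-x_i]}{[x_k+x_i]},
\label{expansion}
\end{multline}
where $P_j$ is the Pfaffian with the rows and columns $1$ and $j$ deleted.
Every term of (\ref{expansion}) is a constant times a product
$[x+a_1]\cdots[x+a_{2n+1}]$, and the sum of the $a_i$ is the same in all of
them:
$$
-x_j+(z+x_j)+(w+x_j)+(s-x_j)\;=\;z+w+s\;=\;(z+s)+(w+s)-s.
$$

Since $D$ is alternating, $F(x_j)=0$ for all $j\ge2$. At $x=-x_2$ only the
term $j=2$ and the last term of (\ref{expansion}) survive, and $\varphi(0)=1$,
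so
$$
F(-x_2)=[2x_2]\prod_{k\ge3}[x_k-x_2]\cdot D(x_3,\dots,x_{2n})=0
$$
by the induction hypothesis. Permuting $x_2,\dots,x_{2n}$ changes $F$ at most
by a sign, so $F(-x_j)=0$ for all $j\ge2$.

Now apply Lemma~\ref{lem:interpolation} with the $2n+1$ points
$-x_2,\dots,-x_{2n},x_2,x_3$, for which $t=z+w+x_2+x_3$. By genericity, $[t]$
and all the $[p_i-p_j]$ with $i\ne j$ are nonzero. Hence $F=0$, and so $D=0$.
\end{demo}

\section{Rational and trigonometric cases}

In these two cases even Lemma~\ref{lem:interpolation} can be dropped. If
$[x]=x$, then (\ref{expansion}) is a polynomial of degree at most $2n+1$ with
the $4n-2$ distinct roots $\pm x_2,\dots,\pm x_{2n}$. It is therefore zero,
because $4n-2>2n+1$ for $n\ge2$. If $[x]=e^x-e^{-x}$, the same count applies
to $e^{(2n+1)x}F(x)$, which is a polynomial of degree at most $2n+1$ in
$e^{2x}$ with the roots $e^{\pm2x_2},\dots,e^{\pm2x_{2n}}$.

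\end{document}
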